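# The exact degrees of failure of the Galvin property, and its failure for products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Galvin number of a $\kappa$-complete ultrafilter on $\kappa$ is the least $\lambda$ such that any $\lambda$ of its members include $\kappa$ members whose intersection is in the ultrafilter. We determine its possible values. We prove restrictions in ZFC, and force every remaining value to occur simultaneously, for ultrafilters extending the club filter. In the same model, two ultrafilters with the Galvin property have a product that fails it in the strongest possible way. When $2^\kappa=\kappa^+$, one measurable cardinal suffices.

## 1. Introduction

Throughout, $\kappa$ is measurable. An *ultrafilter* is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$ or $\kappa\times\kappa$. We write $\mathrm{Gal}(U,\lambda)$ for the statement usually denoted $\mathrm{Gal}(U,\kappa,\lambda)$:

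> For every sequence $\langle A_\xi:\xi<\lambda\rangle$ in $U$ there is $I\in[\lambda]^\kappa$ with $\bigcap_{\xi\in I}A_\xi\in U$.

Let $\mathrm{gal}(U)$ be the least $\lambda\ge\kappa$ for which this holds. The *Galvin property* says that $\mathrm{gal}(U)=\kappa^+$. At the other extreme, $\mathrm{gal}(U)=(2^\kappa)^+$ exactly when $U$ is Tukey-top [4].

### Previous results

Galvin proved that normal ultrafilters have the Galvin property [1]. From a supercompact cardinal, Benhamou, Garti and Shelah [5] forced an ultrafilter $U$ extending the club filter with $\mathrm{gal}(U)>\kappa^+$. Their theorem has been improved in three ways.

* Benhamou and Gitik [6] reduced the hypothesis to one measurable cardinal. From a $(\kappa,\kappa^{++})$-extender they obtained $\mathrm{gal}(U)>\kappa^{++}=2^\kappa$.
* Benhamou [2] showed that supercompactness outright gives an ultrafilter without the Galvin property. Benhamou and Dobrinen [4] obtained a Tukey-top one extending the club filter from $\kappa$-compactness. Benhamou and Goldberg [7] further weakened the hypothesis needed for $\mathrm{gal}(U)>\kappa^+$.
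* Gitik and Herpe [10], answering a question from [7], obtained the first intermediate value, $\mathrm{gal}(U)=\kappa^{++}=2^\kappa$.

The results on Fubini products known to me are all preservation theorems. Iterated sums of $p$-points have the Galvin property [2]. Finite powers of $U$ are Tukey equivalent to $U$, so they have the same Galvin number [4]. Finally, $\mathrm{Gal}(U\otimes W,\lambda)$ follows from $\mathrm{Gal}(W,\lambda)$ if any $\lambda$ members of $U$ include $\lambda$ members with intersection in $U$ [3].

### New results

Call a cardinal $\lambda$ *admissible* if
$$\kappa<\lambda\le(2^\kappa)^+,\qquad \lambda\text{ is regular},\qquad \mu^{<\kappa}<\lambda\ \text{ for all }\mu<\lambda .$$

**Theorem A (ZFC).** For every ultrafilter $U$, the cardinal $\mathrm{gal}(U)$ is admissible.

**Theorem B.** Assume GCH, and let $\theta$ be a cardinal with $\mathrm{cf}(\theta)>\kappa$. Suppose that $j:V\to M$ has critical point $\kappa$, that ${}^\kappa M\subseteq M$, and that $j(\ell)(\kappa)=\theta$ for some $\ell:\kappa\to\kappa$. Then there is a cofinality-preserving forcing extension in which $2^\kappa=\theta$ and the following hold.

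1. Every admissible cardinal equals $\mathrm{gal}(W)$ for some ultrafilter $W$ extending the club filter.
2. There are ultrafilters $W_0,W_1$ extending the club filter such that
$$\mathrm{gal}(W_0)=\mathrm{gal}(W_1)=\kappa^+\qquad\text{and}\qquad \mathrm{gal}(W_0\otimes W_1)=(2^\kappa)^+ .$$

For $\theta=\kappa^+$, the embedding exists at every measurable cardinal. For $\theta=\kappa^{++}$, it is provided by the hypothesis of [10], which has optimal consistency strength. If $\kappa$ is supercompact, a Laver function provides it for every $\theta$.

Thus Theorem A lists all the ZFC restrictions. For example, $\kappa^{+\omega+1}$ is never a Galvin number, whereas $\kappa^{+\kappa+1}$ and weakly inaccessible cardinals can be. Part (2) gives the following strengthening of the main theorem of [5].

**Corollary.** Relative to one measurable cardinal, it is consistent that the Galvin property fails for the product of two ultrafilters that both have it and both extend the club filter.

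Gitik and Herpe also discuss generalizations of their theorem, and I claim no priority for individual successor values. To my knowledge, the complete characterization, including the limit case, and part (2) are new.

### Method and conventions

We find a continuously parametrized family of normal ultrafilters and take limits of it along coherent systems. This reduces Theorem B to three combinatorial constructions.

Using Cohen sets as witnesses, with the generic altered on the range of an embedding, is an idea from [6]. Lemma 3.1 and the lifting argument in §8 follow Woodin (see [8]). Section 7 uses coherent families in the style of Koszmider [11]. It adapts Todorcevic's proof that a Cohen real adds a Suslin tree [12], which Eskew extended to forests [9].

A set is *small* if it has size at most $\kappa$. "For almost all $\nu$" means for all $\nu$ in a club subset of $\kappa$. For $z_i,z\in{}^\kappa\kappa$, we write $z_i\to z$ if $z_i{\restriction}(i+1)=z{\restriction}(i+1)$ for all $i<\kappa$.

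The forcing $\mathrm{Add}(\kappa,a)$ consists of the partial functions $a\times\kappa\to2$ of size less than $\kappa$. We identify a generic filter for it with its union. Stronger conditions are smaller.

## 2. Proof of Theorem A

Call an indexed family in $U$ *bad* if no $\kappa$ of its terms have their intersection in $U$. Put $\lambda=\mathrm{gal}(U)$. A bad family of size $\mu$ exists if and only if $\mu<\lambda$.

The family $\langle\kappa\setminus i:i<\kappa\rangle$ is bad, and a family of size $(2^\kappa)^+$ repeats some set $\kappa$ times. Hence $\kappa<\lambda\le(2^\kappa)^+$.

Suppose that $\lambda=\sum_{i<\sigma}\lambda_i$ with $\sigma,\lambda_i<\lambda$. Take bad families $\langle B_i:i<\sigma\rangle$ and, for each $i$, $\langle A_{i,\alpha}:\alpha<\lambda_i\rangle$. Among any $\kappa$ pairs $(i,\alpha)$, either $\kappa$ different first coordinates occur or one first coordinate occurs $\kappa$ times. So the sets $B_i\cap A_{i,\alpha}$ form a bad family of size $\lambda$, a contradiction. Thus $\lambda$ is regular.

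Let $\langle A_\alpha:\alpha<\mu\rangle$ be bad and let $\rho<\kappa$. For $s\in{}^\rho\mu$ put $A_s=\bigcap_{k<\rho}A_{s(k)}$. As $\kappa$ is inaccessible, any $\kappa$ distinct functions $s$ together take $\kappa$ values. So the sets $A_s$ form a bad family, and $\mu^\rho<\lambda$. By regularity, $\mu^{<\kappa}<\lambda$. ∎

## 3. A cube of normal ultrafilters

**Lemma 3.1.** Let $j:N_0\to N$ be an elementary embedding of inner models with critical point $\kappa$, where $\kappa$ is inaccessible in $N_0$ and $N$ is closed under $\kappa$-sequences. Suppose that every subset of $j(\theta)$ of size at most $j(\kappa)$ in $N$ is contained in $j(a)$ for some small $a\in N_0$.

Let $h$ be $j(\mathrm{Add}(\kappa,\theta))$-generic over $N$. If $h':j(\theta)\times j(\kappa)\to 2$ agrees with $h$ outside $j''\theta\times(\kappa+1)$, then $h'$ is also generic over $N$.

*Proof.* A maximal antichain $D\in N$ has size at most $j(\kappa)$ in $N$. So for some small $a$, all its members have domain inside $j(a)\times j(\kappa)$. Let $d$ be the set of points of $j(a)\times j(\kappa)$ at which $h$ and $h'$ differ. Since $j(a)\cap j''\theta=j''a$, the set $d$ is small, and hence $d\in N$.

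Flipping the bits in $d$ is an automorphism of the forcing in $N$. The image of $h$ under it is generic, so it extends a member of $D$. Then $h'$ extends the same member. ∎

**Setting for the rest of §3 and for §§4–7.** We work in $V^*=V_0[g]$, where $\theta\ge\kappa^+$ is a cardinal, $g$ is $\mathrm{Add}(\kappa,\theta)$-generic over $V_0$, and $\kappa$ is measurable in $V^*$. Fix a normal ultrafilter $U\in V^*$ and put
$$X_\alpha=\{\nu<\kappa:g(\alpha,\nu)=1\}.$$
By the $\kappa^+$-cc, every small subset of $\theta$ is covered by a small set from $V_0$.

**Lemma 3.2.** There are normal ultrafilters $\langle U_x:x\subseteq\theta\rangle$ on $\kappa$ such that:

1. $X_\alpha\in U_x$ if and only if $\alpha\in x$.
2. For each $A\subseteq\kappa$ there is a small set $s(A)\subseteq\theta$ such that whether $A\in U_x$ depends only on $x\cap s(A)$.

*Proof.* The ultrapower by $U$ has the form $j:V_0[g]\to N[h]$. Here $j{\restriction}V_0:V_0\to N$ is elementary and $h=j(g)$ is generic over $N$.

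We check the hypotheses of Lemma 3.1. The model $N[h]$ is closed under $\kappa$-sequences, and $h$ adds none over $N$. So $N$ is closed under $\kappa$-sequences. A subset of $j(\theta)$ of size at most $j(\kappa)$ in $N$ has the form $j(F)(\kappa)$ with every $F(\nu)$ small. It is contained in $j(a)$ for any small $a\in V_0$ covering $\bigcup_\nu F(\nu)$.

Obtain $h_x$ from $h$ by resetting the value at $(j(\alpha),\kappa)$ to $1$ if $\alpha\in x$, and to $0$ if $\alpha\in\theta\setminus x$. By Lemma 3.1, $h_x$ is generic over $N$. It still extends $j(p)$ for every condition $p\subseteq g$. So, inside $V^*$, the map $j{\restriction}V_0$ lifts to
$$j_x:V^*\to N[h_x],\qquad j_x(\tau^g)=j(\tau)^{h_x}.$$
Let $U_x=\{A\subseteq\kappa:\kappa\in j_x(A)\}$. This is a normal ultrafilter, and (1) holds because $j_x(g)=h_x$.

For (2), write $A=\tau^g$, where $\tau$ is an $\mathrm{Add}(\kappa,s)$-name and $s\in V_0$ is small. Then $j_x(A)$ depends only on $h_x{\restriction}(j(s)\times j(\kappa))$, and hence only on $x\cap s$. ∎

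## 4. Limits along coherent systems

A *pattern* is a pair $(a,f)$ such that $a\subseteq\theta$ is small, $f:\kappa\to\mathcal P(a)$, and each $\alpha\in a$ belongs to $f(\nu)$ for almost all $\nu$. We call $a$ its *base*. Patterns $(a,f)$ and $(b,f')$ *cohere* if $f(\nu)\cap b=f'(\nu)\cap a$ for almost all $\nu$.

For $\mu\le\theta$, a *system on $\mu$* is a family $\mathcal F$ of pairwise cohering patterns, with bases contained in $\mu$, such that every small subset of $\mu$ is contained in some base.

A subfamily $\{(a_i,f_i):i\in I\}$ is *bounded* if there are $(a,f)\in\mathcal F$ and a single club $C$ such that
$$a_i\subseteq a\quad\text{and}\quad f(\nu)\cap a_i=f_i(\nu)\qquad\text{for all }i\in I,\ \nu\in C.$$
By coherence, any member of $\mathcal F$ whose base contains $a$ is then also a bound.

The system $\mathcal F$ is *$\lambda$-good* if the following holds. Given $(a_\xi,f_\xi)\in\mathcal F$ and $z_\xi\in{}^\kappa\kappa$ for $\xi<\lambda$, there are an index $\xi_*$ and distinct indices $\xi_i$ $(i<\kappa)$ such that $z_{\xi_i}\to z_{\xi_*}$ and $\{(a_{\xi_i},f_{\xi_i}):i<\kappa\}$ is bounded.

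Say that $(a,f)\in\mathcal F$ *suits* $A\subseteq\kappa$ if $s(A)\cap\mu\subseteq a$. Define
$$A\in W(\mathcal F)\iff\{\nu:A\in U_{f(\nu)}\}\in U,\qquad\text{where }(a,f)\in\mathcal F\text{ suits }A.$$
By coherence and Lemma 3.2(2), the choice of $(a,f)$ does not matter.

**Lemma 4.1.** Let $\mathcal F$ be a system on $\mu$ and let $W=W(\mathcal F)$.

1. $W$ is an ultrafilter extending the club filter, and $X_\alpha\in W$ for all $\alpha<\mu$.
2. If $(a,f)\in\mathcal F$, $I\subseteq a$ and $\bigcap_{\alpha\in I}X_\alpha\in W$, then $\{\nu:I\subseteq f(\nu)\}\in U$.
3. If $\mathcal F$ is $\lambda$-good, then $\mathrm{Gal}(W,\lambda)$ holds.

*Proof.* (1) Given at most $\kappa$ subsets of $\kappa$, a single pattern $(a,f)$ suits them all. On these sets, $W$ agrees with the $U$-limit of $\langle U_{f(\nu)}:\nu<\kappa\rangle$. That limit is a $\kappa$-complete ultrafilter containing every club, so $W$ is one as well. To see that $X_\alpha\in W$, take a pattern that suits $X_\alpha$ and has $\alpha$ in its base, and apply Lemma 3.2(1).

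(2) By coherence, we may enlarge $(a,f)$ so that it suits $Y=\bigcap_{\alpha\in I}X_\alpha$. If $Y\in U_{f(\nu)}$, then $I\subseteq f(\nu)$ by Lemma 3.2(1).

(3) We use the following observation of Galvin.

> $(*)$ Suppose that $A_i\cap(i+1)=A\cap(i+1)$ for all $i<\kappa$. Then $A\cap\triangle_{i<\kappa}A_i\subseteq\bigcap_{i<\kappa}A_i$. Hence a normal ultrafilter containing $A$ and every $A_i$ contains $\bigcap_iA_i$.

Let $A_\xi\in W$ for $\xi<\lambda$. Choose $(a_\xi,f_\xi)$ suiting $A_\xi$, and put $B_\xi=\{\nu:A_\xi\in U_{f_\xi(\nu)}\}\in U$. Let $z_\xi(\nu)<4$ record whether $\nu\in A_\xi$ and whether $\nu\in B_\xi$. Take $\xi_*$ and $\langle\xi_i:i<\kappa\rangle$ from goodness.

Put $A=\bigcap_iA_{\xi_i}$ and $B=B_{\xi_*}\cap\bigcap_iB_{\xi_i}$. By $(*)$, $B\in U$. Choose a bound $(a,f)$ for the patterns $(a_{\xi_i},f_{\xi_i})$ that suits $A$ and has $a_{\xi_*}\subseteq a$. Let $C$ be a club witnessing the bound for all the $\xi_i$ and also for $\xi_*$.

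For $\nu\in B\cap C$, Lemma 3.2(2) shows that $A_{\xi_*}$ and all the $A_{\xi_i}$ belong to $U_{f(\nu)}$. By $(*)$, $A\in U_{f(\nu)}$. Hence $A\in W$. ∎

## 5. Successor values

**Proposition 5.1.** If $\kappa\le\mu\le\theta$ and $\mu^{<\kappa}=\mu$, then some ultrafilter $W$ extending the club filter has $\mathrm{gal}(W)=\mu^+$.

*Proof.* A *filtration* of a small set $a$ is a $\subseteq$-increasing continuous $\kappa$-sequence of sets of size less than $\kappa$ with union $a$. Any two filtrations of the same set agree on a club. So the family $\mathcal F$ of all pairs $(a,f)$, with $a\subseteq\mu$ small and $f$ a filtration of $a$, is a system on $\mu$.

Let $W=W(\mathcal F)$. By Lemma 4.1(1) and (2), $\langle X_\alpha:\alpha<\mu\rangle$ is a bad family in $W$. It remains to prove that $\mathcal F$ is $\mu^+$-good.

Let $(a_\xi,f_\xi)$ and $z_\xi$ be given for $\xi<\mu^+$. For $s\in[\mu]^{<\kappa}$ and $i<\kappa$, the *$(s,i)$-type* of $\xi$ is
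$$\big(s,\ i,\ a_\xi\cap s,\ f_\xi{\restriction}(i+1),\ z_\xi{\restriction}(i+1)\big).$$
There are at most $\mu^{<\kappa}=\mu$ types altogether. So we can choose $\xi_*$ such that each of its types is shared by $\mu^+$ indices.

By recursion on $i<\kappa$, put
$$f(i)=f_{\xi_*}(i)\cup\bigcup_{k<i}f_{\xi_k}(i),$$
and choose a new index $\xi_i$ with the same $(f(i),i)$-type as $\xi_*$. Then $z_{\xi_i}\to z_{\xi_*}$, and $f$ is a filtration of $a=a_{\xi_*}\cup\bigcup_ia_{\xi_i}$.

By coherence and a diagonal intersection, there is a club $C$ such that every $\nu\in C$ satisfies
$$f(\nu)\cap a_{\xi_*}=f_{\xi_*}(\nu)\qquad\text{and}\qquad f(\nu)\cap a_{\xi_i}=f_{\xi_i}(\nu)\ \text{ for all }i<\nu .$$
If $\nu\in C$ and $i\ge\nu$, then $f(\nu)\subseteq f(i)$, so the choice of $\xi_i$ gives
$$f(\nu)\cap a_{\xi_i}=f(\nu)\cap a_{\xi_*}=f_{\xi_*}(\nu)=f_{\xi_i}(\nu).$$
Thus $(a,f)$ is a bound. ∎

## 6. Limit values

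Let $\lambda>\kappa$ be a regular limit cardinal, and let $S$ be the set of cardinals of cofinality $\kappa$ in $(\kappa,\lambda)$. Write $(\clubsuit_\lambda)$ for the conjunction of two statements:

* $\mu^\kappa<\lambda$ for all $\mu<\lambda$.
* There is a sequence $\langle L_\gamma:\gamma\in S\rangle$, with $L_\gamma$ cofinal in $\gamma$ of order type $\kappa$, such that every unbounded subset of $\lambda$ contains some $L_\gamma$.

For inaccessible $\lambda$, this follows from $\diamondsuit_\lambda(S)$.

**Proposition 6.1.** If $\lambda\le\theta$ and $(\clubsuit_\lambda)$ holds in $V_0$, then in $V^*$ some ultrafilter $W$ extending the club filter has $\mathrm{gal}(W)=\lambda$.

*Proof.* We work in $V_0$ until the end of Claim 3. Enumerate the small subsets of $\lambda$ without repetition as $\langle a_\xi:\xi<\lambda\rangle$. For each limit $\gamma<\lambda$ with $\mathrm{cf}(\gamma)\le\kappa$, fix an increasing continuous cofinal map $c_\gamma:\mathrm{cf}(\gamma)\to\gamma$. Write $\mathrm{top}(a)=\sup\{\alpha+1:\alpha\in a\}$.

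For small $a\subseteq\lambda$, define $f_a:\kappa\to\mathcal P(a)$ by recursion on $\gamma=\mathrm{top}(a)$. Put $f_\emptyset(\nu)=\emptyset$, and otherwise
$$
f_a(\nu)=\begin{cases}
f_{a\cap\beta}(\nu)\cup\{\beta\}&\text{if }\gamma=\beta+1,\\[2pt]
\bigcup_{k<\mathrm{cf}(\gamma)}f_{a\cap c_\gamma(k)}(\nu)&\text{if }\omega\le\mathrm{cf}(\gamma)<\kappa,\\[2pt]
\bigcup_{k<\nu}f_{a\cap c_\gamma(k)}(\nu)\ \cup\ \big((t_\gamma(\nu)\cap a)\setminus c_\gamma(\nu)\big)&\text{if }\mathrm{cf}(\gamma)=\kappa.
\end{cases}
$$

The function $t_\gamma$ is determined by the earlier stages, as follows. For $\gamma\in S$, let $\langle b_i:i<\kappa\rangle$ list the sets $a_\xi$, $\xi\in L_\gamma$, in increasing order of $\xi$. Call $\gamma$ *active* if:

* (i) $\mathrm{top}(b_i)<\gamma$ for every $i$;
* (ii) the $b_i$ form a $\Delta$-system with a root $r$, each $b_i\ne r$, and $\min(b_i\setminus r)$ tends to $\gamma$ as $i$ tends to $\kappa$;
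* (iii) the function $\nu\mapsto f_{b_i}(\nu)\cap r$ does not depend on $i$.

If $\gamma$ is active, put $t_\gamma(\nu)=\bigcup_{i<\kappa}f_{b_i}(\nu)$. For every other $\gamma$ of cofinality $\kappa$, put $t_\gamma(\nu)=\emptyset$.

**Claim 1.** If $a\subseteq b$, then $f_b(\nu)\cap a=f_a(\nu)$ for almost all $\nu$.

*Proof.* We use induction on $\gamma=\mathrm{top}(b)$. If $\gamma=\beta+1$, apply the induction hypothesis to $a\cap\beta\subseteq b\cap\beta$.

If $\gamma$ is a limit, apply it to each pair $a\cap c_\gamma(k)\subseteq b\cap c_\gamma(k)$, and take the intersection or diagonal intersection of the resulting clubs. When $\mathrm{top}(a)=\gamma$, the two defining formulas then match term by term.

When $\mathrm{top}(a)<\gamma$, choose $k_0$ with $a\subseteq c_\gamma(k_0)$. For almost all $\nu>k_0$, the set $f_b(\nu)\cap a$ is the union of the sets $f_{a\cap c_\gamma(k)}(\nu)$, taken over $k<\mathrm{cf}(\gamma)$ or over $k<\nu$ according to the case. The term $k=k_0$ is $f_a(\nu)$. By the induction hypothesis applied to $a$, for almost all $\nu$ every term is contained in $f_a(\nu)$. ∎

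Since $f_{\{\alpha\}}(\nu)=\{\alpha\}$, Claim 1 shows that each $(a,f_a)$ is a pattern. Comparing $f_a$ and $f_b$ with $f_{a\cap b}$ shows that any two of them cohere.

**Claim 2.** If $\gamma$ is active, then $\{(b_i,f_{b_i}):i<\kappa\}$ is bounded by $(a,f_a)$, where $a=\bigcup_ib_i$.

*Proof.* We have $\mathrm{top}(a)=\gamma$. By Claim 1, (ii), and the continuity of $c_\gamma$, there is a club of $\nu>0$ such that
$$f_a(\nu)\cap b_i=f_{b_i}(\nu)\ \text{ for all }i<\nu,\qquad \min(b_i\setminus r)\ge c_\gamma(\nu)\ \text{ for all }i\ge\nu.$$
Fix such a $\nu$ and let $i\ge\nu$. By (iii),
$$f_a(\nu)\cap r=f_{b_0}(\nu)\cap r=f_{b_i}(\nu)\cap r.$$
The sets $b_k\setminus r$ are pairwise disjoint, so
$$f_a(\nu)\cap(b_i\setminus r)=t_\gamma(\nu)\cap(b_i\setminus r)=f_{b_i}(\nu)\setminus r .$$
Thus $f_a(\nu)\cap b_i=f_{b_i}(\nu)$ for every $i<\kappa$. ∎

**Claim 3.** Every unbounded $Y\subseteq\lambda$ contains $L_\gamma$ for some active $\gamma$.

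*Proof.* Use the $\Delta$-system lemma and $2^\kappa<\lambda$ to thin out $Y$. We may arrange that the $a_\xi$ $(\xi\in Y)$ form a $\Delta$-system with root $r$, that each $a_\xi\ne r$, and that $\nu\mapsto f_{a_\xi}(\nu)\cap r$ does not depend on $\xi$.

The sets $a_\xi\setminus r$ are pairwise disjoint. So we can thin out again to ensure that $\mathrm{top}(a_\xi)<\zeta$ and $\xi<\min(a_\zeta\setminus r)$ whenever $\xi<\zeta$ are in $Y$. Now any $\gamma\in S$ with $L_\gamma\subseteq Y$ is active. ∎

**Claim 4.** In $V^*$, let $X\subseteq\lambda$ be unbounded and let $z_\xi\in{}^\kappa\kappa$ for $\xi<\lambda$. Then there are an active $\gamma$, an index $\xi_*\in X$, and distinct $\xi_i\in L_\gamma\cap X$ with $z_{\xi_i}\to z_{\xi_*}$.

*Proof.* Work in $V_0$, and let $p$ force that $\dot X$ is unbounded. For each $\xi$ in some unbounded set $Y$, choose $p_\xi\le p$ forcing $\xi\in\dot X$. Choose a small $d_\xi\subseteq\theta$ such that $p_\xi\in\mathrm{Add}(\kappa,d_\xi)$ and $\dot z_\xi$ may be taken to be a nice $\mathrm{Add}(\kappa,d_\xi)$-name.

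Thin out $Y$ so that the $d_\xi$ form a $\Delta$-system with root $d$. There are only $2^\kappa<\lambda$ isomorphism types of triples $(d_\xi,p_\xi,\dot z_\xi)$ over $d$. So we may assume that for all $\xi,\zeta\in Y$ some bijection $\pi_{\xi\zeta}:d_\xi\to d_\zeta$ fixes $d$ pointwise and carries $(p_\xi,\dot z_\xi)$ to $(p_\zeta,\dot z_\zeta)$. Pick $\xi_*\in Y$ and, by Claim 3, an active $\gamma$ with $L_\gamma\subseteq Y\setminus\{\xi_*\}$.

Let $q\le p_{\xi_*}$, $i<\kappa$ and $J\in[L_\gamma]^{<\kappa}$. Extend $q$ so that it decides $\dot z_{\xi_*}{\restriction}(i+1)$. Its restriction $q_0$ to $d_{\xi_*}\times\kappa$ makes the same decision. Choose $\xi\in L_\gamma\setminus J$ such that $q$ mentions no coordinate in $d_\xi\setminus d$. Then $q\cup\pi_{\xi_*\xi}(q_0)$ is a condition, and it forces
$$\xi\in\dot X\qquad\text{and}\qquad \dot z_\xi{\restriction}(i+1)=\dot z_{\xi_*}{\restriction}(i+1).$$

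By density, $p_{\xi_*}$ forces that for each $i$ there are $\kappa$ such $\xi\in L_\gamma$. Distinct $\xi_i$ can therefore be chosen recursively. As $p$ was arbitrary, the claim follows. ∎

Now work in $V^*$. The family $\mathcal F=\{(a_\xi,f_{a_\xi}):\xi<\lambda\}$ is a system on $\lambda$. Let $W=W(\mathcal F)$.

*Upper bound.* We check that $\mathcal F$ is $\lambda$-good. Take a $\lambda$-sequence of patterns with labels $z_\xi$.

Suppose first that one pattern occurs $\lambda$ times. Since $\kappa^{<\kappa}=\kappa$, one of its indices $\xi_*$ is such that each proper initial segment of $z_{\xi_*}$ is shared by $\lambda$ of its indices. This gives the required convergent sequence, and boundedness is trivial.

Otherwise, pass to $\lambda$ distinct patterns and reindex them by their positions in $\langle a_\xi:\xi<\lambda\rangle$. Claims 4 and 2 then apply. By Lemma 4.1(3), $\mathrm{gal}(W)\le\lambda$.

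*Lower bound.* Let $\mu\in[\kappa,\lambda)$ be a cardinal. We show that $\langle X_\alpha:\mu<\alpha<\mu^+\rangle$ is bad. It suffices to consider sets $I\subseteq(\mu,\mu^+)$ of order type $\kappa$.

The ordinal $\gamma=\sup I$ is not a cardinal, so $t_\gamma(\nu)=\emptyset$ for all $\nu$. Take a small $a\in V_0$ with $I\subseteq a\subseteq\gamma$. Then $f_a(\nu)\subseteq c_\gamma(\nu)$, so $I\not\subseteq f_a(\nu)$ for every $\nu$. By Lemma 4.1(2), $\bigcap_{\alpha\in I}X_\alpha\notin W$. Hence $\mathrm{gal}(W)=\lambda$. ∎

## 7. Products

A *level function* is a map from a small set into $\kappa$ whose fibres all have size less than $\kappa$. Two level functions *nearly agree* if they differ at fewer than $\kappa$ points of their common domain. Let $(\mathrm{Coh}_\mu)$ be the following statement:

> There is a family $\mathcal E$ of pairwise nearly agreeing level functions, with domains contained in $\mu$, such that every small subset of $\mu$ is contained in one of the domains.

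**Lemma 7.1.** If the level functions $e_i$ $(i<\kappa)$ pairwise nearly agree, then some level function on $\bigcup_i\mathrm{dom}(e_i)$ nearly agrees with them all. Consequently $(\mathrm{Coh}_{\kappa^+})$ holds. Only the regularity of $\kappa$ is needed.

*Proof.* Put $e(\alpha)=\max\{i,e_i(\alpha)\}$, where $i$ is least with $\alpha\in\mathrm{dom}(e_i)$. For $\rho<\kappa$ we have $e^{-1}[\rho]\subseteq\bigcup_{i<\rho}e_i^{-1}[\rho]$, so $e$ is a level function.

If $e(\alpha)\ne e_k(\alpha)$, then for some $i\le k$ either $e_i(\alpha)\ne e_k(\alpha)$ or $e_i(\alpha)<i$. This happens for fewer than $\kappa$ points $\alpha$.

We can now recursively build nearly agreeing level functions $e_\delta:\delta\to\kappa$ for $\delta<\kappa^+$. ∎

**Proposition 7.2.** Suppose that $\kappa^+\le\mu\le\theta$ and $(\mathrm{Coh}_\mu)$ holds in $V_0$. Then in $V^*$ there are ultrafilters $W_0,W_1$ extending the club filter with $\mathrm{gal}(W_0)=\mathrm{gal}(W_1)=\kappa^+$ and $\mathrm{gal}(W_0\otimes W_1)>\mu$.

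*Proof.* Let $\mathcal E\in V_0$ witness $(\mathrm{Coh}_\mu)$, and close it under changing fewer than $\kappa$ values. Then each $e\in\mathcal E$ has an extension in $\mathcal E$ whose domain contains any prescribed small subset of $\mu$.

Let $\mathbb C$ be the forcing of partial functions $p$ on $\theta\times\kappa$, of size less than $\kappa$, with $p(\alpha,k)\subseteq k$. It is equivalent to $\mathrm{Add}(\kappa,\theta)$, by grouping bits into blocks of length $k$. So $V^*=V_0[c]$ for some $\mathbb C$-generic $c$. Put
$$Z_0(\alpha,k)=c(\alpha,k),\qquad Z_1(\alpha,k)=k\setminus c(\alpha,k).$$
For $m<2$ and $e\in\mathcal E$, define
$$t^m_e(\alpha)=Z_m(\alpha,e(\alpha)),\qquad f^m_e(\nu)=\{\alpha\in\mathrm{dom}(e):\nu\notin t^m_e(\alpha)\}.$$
The definitions give
$$f^0_e(\nu)\cap f^1_e(\nu)=\{\alpha\in\mathrm{dom}(e):e(\alpha)\le\nu\}.\tag{†}$$

In particular, each $(\mathrm{dom}(e),f^m_e)$ is a pattern. Two functions $e,e'\in\mathcal E$ differ at fewer than $\kappa$ points. For all large $\nu$, those points lie in both $f^m_e(\nu)$ and $f^m_{e'}(\nu)$. So for each $m$ these patterns form a system $\mathcal F_m$ on $\mu$. Let $W_m=W(\mathcal F_m)$.

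*The product.* The sets $X_\alpha\times X_\alpha$ $(\alpha<\mu)$ belong to $W_0\otimes W_1$. Suppose that their intersection over some $I\in[\mu]^\kappa$ does too. Then $\bigcap_{\alpha\in I}X_\alpha\in W_0\cap W_1$.

Choose $e\in\mathcal E$ with $I\subseteq\mathrm{dom}(e)$. Both ultrafilters are defined from the same $U$, so Lemma 4.1(2) gives a single $\nu$ with $I\subseteq f^0_e(\nu)\cap f^1_e(\nu)$. By (†) this set has size less than $\kappa$, a contradiction. Hence $\mathrm{gal}(W_0\otimes W_1)>\mu$.

*The factors.* Fix $m$ and write $t_e$ for $t^m_e$. It remains to prove that $\mathcal F_m$ is $\kappa^+$-good.

**Claim.** For every sequence $\langle e_\xi:\xi<\kappa^+\rangle\in V^*$ of members of $\mathcal E$, there are $\xi\ne\zeta$ such that $t_{e_\xi}$ and $t_{e_\zeta}$ agree on their common domain.

*Proof.* Work in $V_0$, below a condition $p\in\mathbb C$ forcing that $\langle\dot e_\xi:\xi<\kappa^+\rangle$ is such a sequence. Choose $p_\xi\le p$ deciding $\dot e_\xi$, and call the decided value $e_\xi$. Since $\kappa^{<\kappa}=\kappa$, we can pass to $\kappa^+$ indices such that:

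* the $p_\xi$ are pairwise compatible, and their domains lie in $\theta\times\rho$ for one $\rho<\kappa$;
* the sets $s_\xi=e_\xi^{-1}[\rho]$ form a $\Delta$-system with root $r$;
* $e_\xi{\restriction}r$ does not depend on $\xi$.

Fix one index $\xi$, and choose $\zeta\ne\xi$ with $(s_\zeta\setminus r)\cap\mathrm{dom}(e_\xi)=\emptyset$. Let $d$ be the set of points of the common domain at which $e_\xi$ and $e_\zeta$ differ. Then $|d|<\kappa$. Every $\alpha\in d$ has $e_\zeta(\alpha)\ge\rho$, since otherwise $\alpha\in r$.

Thus $q=p_\xi\cup p_\zeta$ is undefined at $(\alpha,e_\zeta(\alpha))$ for each $\alpha\in d$. Extend $q$ as follows, for each $\alpha\in d$.

* If $q$ is defined at $(\alpha,e_\xi(\alpha))$, it has decided $Z_m(\alpha,e_\xi(\alpha))$ to be a subset of $\rho\subseteq e_\zeta(\alpha)$. Make $Z_m(\alpha,e_\zeta(\alpha))$ the same set.
* Otherwise, make both of these sets empty.

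The result is a condition below $p$ forcing the required agreement. ∎

Now let $e_\xi\in\mathcal E$ and $z_\xi\in{}^\kappa\kappa$ be given for $\xi<\kappa^+$. By pairing the $z_\xi$ pointwise with $\kappa^+$ distinct functions, we may assume that they are distinct. Recursively choose $e'_\xi\supseteq e_\xi$ in $\mathcal E$ with $\subseteq$-increasing domains, and write $t_\xi=t_{e'_\xi}$.

For $s\in{}^{<\kappa}\kappa$, call $\xi$ *$s$-minimal* if $s\subseteq z_\xi$ and no $\zeta<\xi$ satisfies both $s\subseteq z_\zeta$ and $t_\zeta\subseteq t_\xi$. By the Claim, for each $s$ at most $\kappa$ indices are $s$-minimal. Choose $\xi_*$ that is not $s$-minimal for any $s$.

For each $i<\kappa$ there is then $\xi_i<\xi_*$ with
$$z_{\xi_i}{\restriction}(i+1)=z_{\xi_*}{\restriction}(i+1)\qquad\text{and}\qquad t_{\xi_i}\subseteq t_{\xi_*}.$$
The $z_\xi$ are distinct, so each index occurs only boundedly often among the $\xi_i$. Passing to a subsequence makes the $\xi_i$ distinct and retains $z_{\xi_i}\to z_{\xi_*}$.

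Finally, put $e=e'_{\xi_*}$. Since $t_{e_{\xi_i}}\subseteq t_e$, we have
$$f^m_e(\nu)\cap\mathrm{dom}(e_{\xi_i})=f^m_{e_{\xi_i}}(\nu)\qquad\text{for all }i,\nu<\kappa .$$
So these patterns are bounded, and $\mathcal F_m$ is $\kappa^+$-good. Lemma 4.1(3) gives $\mathrm{gal}(W_m)=\kappa^+$. ∎

By Lemma 7.1, the case $\mu=\kappa^+$ needs no hypothesis on $V_0$. So the Galvin property fails to be preserved by products in *every* extension by $\mathrm{Add}(\kappa,\theta)$, $\theta\ge\kappa^+$, in which $\kappa$ is measurable.

## 8. The model

**Proposition 8.1.** Under the hypotheses of Theorem B, there are a cofinality-preserving extension $V_0$ of $V$ and an $\mathrm{Add}(\kappa,\theta)$-generic $g$ over $V_0$ such that:

* $\kappa$ is measurable in $V_0[g]$;
* $V_0$ satisfies $\theta^\kappa=\theta$ and $(\mathrm{Coh}_\theta)$;
* $V_0$ satisfies $(\clubsuit_\lambda)$ for every $\lambda\in(\kappa,\theta]$ that is inaccessible in $V$.

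We use standard facts on Easton iterations and on lifting embeddings from [8], in particular the following two.

* **Transfer** [8, Proposition 15.1]. Let $k:N\to M$ be elementary. Suppose that every element of $M$ has the form $k(F)(x)$ with $|\mathrm{dom}(F)|^N\le\delta$. If $K$ is generic over $N$ for a forcing that is $\delta^+$-closed in $N$, then $k''K$ generates an $M$-generic filter, and $k$ lifts.
* **Easton's lemma.** If $\mathbb A$ is $\kappa^+$-cc and $\mathbb S$ is $\kappa^+$-closed, then $\mathbb S$ adds no $\kappa$-sequences of ordinals over an extension by $\mathbb A$.

*Proof.* **Step 1: normalizing the hypothesis.** The class
$$\{j(F)(\alpha):F:\kappa\to V,\ \alpha<\theta\}$$
is an elementary substructure of $M$ containing $\theta+1$. Since $\theta^\kappa=\theta$ in $M$, it contains every $\kappa$-sequence from $\theta$, and hence it is closed under $\kappa$-sequences. After collapsing, we may assume that it is all of $M$.

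Force with the Easton iteration that adds a Cohen subset to each inaccessible $\lambda\in(\kappa,\theta]$. It is $\kappa^+$-closed and preserves GCH and cofinalities. At each such $\lambda$ it forces $\diamondsuit_\lambda(S)$, for $S$ as in §6. By Transfer, $j$ lifts and keeps all the properties above. So we may assume that $(\clubsuit_\lambda)$ holds in $V$ for these $\lambda$.

**Step 2: the preparation.** Let $j_0:V\to N$ be the ultrapower by the normal measure derived from $j$, and let $k:N\to M$ be the factor map. Put $\bar\theta=j_0(\ell)(\kappa)$. Then $k(\bar\theta)=\theta$ and $|\bar\theta|\le\kappa^+$. Every element of $M$ has the form $k(F)(\alpha)$ with $\mathrm{dom}(F)=\bar\theta$.

Let $\mathbb P$ be the Easton iteration of length $\kappa$ that forces with $\mathrm{Add}(\alpha,\ell(\alpha))$ at each inaccessible $\alpha$ closed under $\ell$. It is $\kappa$-cc, has size $\kappa$, and preserves cofinalities. Let $G*g^*$ be generic for $\mathbb P*\mathrm{Add}(\kappa,\theta)$. Put
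$$\bar g(\alpha,\nu)=g^*(k(\alpha),\nu)\quad(\alpha<\bar\theta),\qquad V_1=V[G][\bar g].$$
Then $V_1$ is an extension by a $\kappa^+$-cc forcing of size at most $\kappa^+$. It satisfies $2^\kappa=\kappa^+$ and $\theta^\kappa=\theta$.

The model $N[G][\bar g]$ is closed under $\kappa$-sequences in $V_1$. In this model the tail of $j_0(\mathbb P)$ above $\kappa$ is $\bar\theta^+$-closed. Counted in $V_1$, it has only $|j_0(\kappa)|=\kappa^+$ maximal antichains. So we can build a generic $\bar H\in V_1$ for it and lift $j_0$ to
$$j_0:V[G]\to N_1=N[G][\bar g][\bar H].$$
The model $N_1$ is closed under $\kappa$-sequences in $V_1$.

By the definition of $\bar g$, the map $k$ lifts to $N[G][\bar g]\to M[G][g^*]$. By Transfer it lifts further to $k:N_1\to M_1=M[G][g^*][H]$. We obtain $j=k\circ j_0:V[G]\to M_1$. The model $M_1$ is closed under $\kappa$-sequences in $V[G][g^*]$. Each of its elements has the form $j(F)(\alpha)$ with $F\in V[G]$ and $\mathrm{dom}(F)=\kappa$, so the covering hypothesis of Lemma 3.1 holds.

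Let $\mathbb Q=j_0(\mathrm{Add}(\kappa,\theta))\in N_1$. It is $\kappa^+$-closed in $V_1$. We claim the following.

> $(**)$ Let $V^*$ be a generic extension of $V[G][g^*]$, possibly trivial, with no new $\kappa$-sequences of ordinals. If $V^*$ contains a $\mathbb Q$-generic filter $K$ over $N_1$, then $\kappa$ is measurable in $V^*$.

Indeed, by Transfer, $k''K$ generates a $j(\mathrm{Add}(\kappa,\theta))$-generic $h$ over $M_1$. Reset $h(j(\alpha),\nu)$ to $g^*(\alpha,\nu)$ for all $\alpha<\theta$ and $\nu<\kappa$. The result is generic by Lemma 3.1, so within $V^*$ the embedding $j$ lifts to $V[G][g^*]$. As $V^*$ has no new $\kappa$-sequences, the derived measure is a $\kappa$-complete ultrafilter in $V^*$.

**Step 3: the case $\theta=\kappa^+$.** The forcing $\mathbb Q$ has $|j_0(\kappa^+)|=\kappa^+$ maximal antichains in $N_1$, so we can build $K$ in $V_1$. Take $V_0=V[G]$ and $g=g^*$. The conclusion follows from $(**)$ and Lemma 7.1.

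**Step 4: the case $\theta>\kappa^+$.** In $V_1$, let $\mathbb R$ consist of the level functions with domain contained in $\theta$. Put $e'\le e$ if $\mathrm{dom}(e)\subseteq\mathrm{dom}(e')$ and $e,e'$ nearly agree. By Lemma 7.1, $\mathbb R$ is $\kappa^+$-closed. Hence so is $\mathbb S=\mathbb Q\times\mathbb R$. In $V_1$ it also has the following property.

> $(\Delta)$ Suppose that $\lambda=\kappa^{++}$ or that $\lambda>\kappa$ is inaccessible. Then every $\lambda$-sequence of conditions has a subsequence of length $\lambda$ in which any $\kappa$ terms have a common extension.

We check this for each factor. A condition in $\mathbb Q$ has the form $j_0(F)(\kappa)$, so its domain lies in $j_0(a)\times j_0(\kappa)$ for some small $a\in V[G]$. Thin out so that these sets $a$ form a $\Delta$-system with root $r$. The sets $j_0(a)$ then form a $\Delta$-system with root $j_0(r)$. Since $|j_0(\mathrm{Add}(\kappa,r))|\le\kappa^+$, we may assume that the conditions have the same restriction to $j_0(r)\times j_0(\kappa)$. By the closure of $N_1$, the union of any $\kappa$ of them is a condition.

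For $\mathbb R$, thin out so that the domains form a $\Delta$-system and the functions agree on its root. Then apply Lemma 7.1. This proves $(\Delta)$. In particular $\mathbb S$ is $\kappa^{++}$-cc, so it preserves cofinalities.

Write $V[G][g^*]=V_1[g]$, where $g$ is the part of $g^*$ on $(\theta\setminus k''\bar\theta)\times\kappa$, reindexed by $\theta\times\kappa$. Let $K\times R$ be $\mathbb S$-generic over $V_1[g]$, and put $V_0=V_1[K\times R]$. Then $g$ is $\mathrm{Add}(\kappa,\theta)$-generic over $V_0$. By Easton's lemma and $(**)$, $\kappa$ is measurable in $V_0[g]$.

The models $V_0$ and $V_1$ have the same $\kappa$-sequences of ordinals. So $\theta^\kappa=\theta$ in $V_0$, and by density $R$ witnesses $(\mathrm{Coh}_\theta)$ there.

Let $\lambda\in(\kappa,\theta]$ be inaccessible in $V$. It remains inaccessible in $V_1$, so $\mu^\kappa<\lambda$ holds in $V_0$ for all $\mu<\lambda$. Every unbounded subset of $\lambda$ in $V_1$ contains an unbounded set from $V$, so the sequence $\langle L_\gamma:\gamma\in S\rangle$ still works in $V_1$.

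Finally, suppose that $p\in\mathbb S$ forces $\dot X\subseteq\lambda$ to be unbounded. For unboundedly many $\xi$, choose $p_\xi\le p$ forcing $\xi\in\dot X$. Thin out by $(\Delta)$, and find some $L_\gamma$ inside the remaining set of indices. A common extension of $\{p_\xi:\xi\in L_\gamma\}$ forces $L_\gamma\subseteq\dot X$. Thus $(\clubsuit_\lambda)$ holds in $V_0$. ∎

**Proof of Theorem B.** Let $V^*=V_0[g]$ be given by Proposition 8.1. Cofinalities are preserved, and $2^\kappa=\theta$ in $V^*$.

Let $\lambda$ be admissible in $V^*$. If $\lambda=\mu^+$, then $\kappa\le\mu\le\theta$ and $\mu^{<\kappa}=\mu$, so Proposition 5.1 applies. Otherwise $\lambda\le\theta$ is a regular limit cardinal. It is then inaccessible in the GCH ground model, so Proposition 6.1 applies. This proves (1).

Proposition 7.2 with $\mu=\theta$ proves (2). ∎

For the Corollary, apply Theorem B with $\theta=\kappa^+$ over $L[U]$, which satisfies GCH.
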